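\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{Asymptotics of Monge-Amp\`ere Metrics up to the Vertices of Singular Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, the Hessian of an entire solution of $\det D^2u=1+\sum\kappa_i\delta_{P_i}$ in a full neighborhood of its singular set, provided $u$ is nowhere differentiable on that set. The singular polytopes may have any dimension, and the estimate is uniform up to their faces and vertices. This answers a question of Mooney and Rakshit about their examples, and confirms a transition between two model metrics predicted by Mooney. We also find the exact order of contact of the free boundary with each ridge of the obstacle in the dual problem.
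\end{abstract}

\section{Introduction}
We consider convex Alexandrov solutions of
\begin{equation}\label{eq}
\det D^2u=1+\sum_{i=1}^N\kappa_i\delta_{P_i}\quad\text{in }\R^n,\qquad n\ge3,\quad\kappa_i>0.
\end{equation}
The Legendre transform $v=u^*$ solves an obstacle problem with a polyhedral obstacle,
\begin{equation}\label{obs}
v\ge\phi:=\max_i\big(q\cdot P_i-u(P_i)\big),\qquad \det D^2v=1\quad\text{outside }K:=\{v=\phi\}.
\end{equation}
For $q\in K$, the set $\partial v(q)$ is a polytope of dimension less than $n/2$ on which $u$ is affine, and its vertices are among the $P_i$. We call these sets \emph{singular polytopes} and denote their union by $\cS$. A \emph{face} is a non-empty face of a singular polytope, the polytope itself included. Outside $\cS$ the solution is smooth and $D^2u$ is a Riemannian metric. Such metrics are studied in connection with mirror symmetry and the optimal transport of point masses.

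The behavior at an isolated point of $\cS$ is well understood. Savin \cite{S} proved that the corresponding free boundary is $C^{1,1}$ and uniformly convex. Its smoothness was shown by G\'alvez, Jim\'enez and Mira \cite{GJM} in the plane and by Huang, Tang and Wang \cite{HTW} in general. Jin, Tu and Xiong gave a Schauder theory for the strictly convex part of the free boundary in \cite{JTX}. The model for the metric is the Hessian of
\[V=|x|+|x|^{n+1}.\]

For $n\ge3$ the masses can interact. Mooney \cite{M} constructed solutions in dimensions $3$ and $4$ for which $\cS$ is Y-shaped or consists of the edges of a polytope. Mooney and Rakshit \cite{MR} realized the $\lceil n/2-1\rceil$-skeleton of any convex polytope in any dimension, and proved that this structure is stable. Mooney proposed
\[E=|x'|+|x'|^{n/2}f(x_n)\]
as a model along an edge (see also \cite{C93,CY}). In the last remark of \cite[Section 4]{M} he predicted that near a vertex the metric passes from $D^2V$ to $D^2E$ as an edge is approached. Question (2) of \cite[Section 5]{MR} asks for the asymptotics of $D^2u$ near the vertices in these examples. The only general estimate in the literature that we know of in this region is the upper bound of $D^2u$ by an inverse distance, due to Jin and Xiong \cite{JX}.

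We give two-sided estimates in all directions and all dimensions. The notation $A\lesssim B$ means $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. The same symbols are used for quadratic forms.

A \emph{flag} is a chain of faces $\sigma_0\subset\dots\subset\sigma_k$ with $\dim\sigma_i=i$. It is \emph{$M$-adapted to $x$} if
\begin{equation}\label{adapt}
\dist(x,\sigma_k)\le M\dist(x,\cS),\qquad \dist(x,\sigma_{i-1})\le M\dist(x,\partial\sigma_i)\quad(1\le i\le k),
\end{equation}
where $\partial\sigma_i$ is the relative boundary. Every $x$ has a $1$-adapted flag: take a nearest singular polytope, then its nearest facet, and so on. Put
\[
d_{-1}=1,\qquad d_i=\dist(x,\sigma_i),\qquad \varepsilon_i=\prod_{j=i}^k\Big(\frac{d_j}{d_{j-1}}\Big)^{\frac{n+1-j}{j+1}}\qquad(0\le i\le k).
\]

\begin{thm}\label{T1}
Let $u$ solve \eqref{eq}, and assume that $u$ is not differentiable at any point of $\cS$. Let $M\ge1$. For all $x\notin\cS$ sufficiently close to $\cS$, all flags $M$-adapted to $x$, and all $\zeta\in\R^n$,
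\begin{equation}\label{main}
\zeta\cdot\big(D^2u(x)\big)^{-1}\zeta\ \sim\ d_k|\zeta|^2+\sum_{i=0}^k\frac{d_{i-1}}{\varepsilon_i}\,\max_{\xi\in\sigma_i}|(x-\xi)\cdot\zeta|^2 .
\end{equation}
The constants depend only on $u$ and $M$.
\end{thm}

The hypothesis holds for the examples of Mooney and of Mooney and Rakshit, by the remark of \cite{M} quoted above and by \cite[Remark 3.1]{MR}. When $\cS$ is a graph, which is always so for $n=3,4$, the estimate takes the following form.

\begin{corollary}\label{Cor}
In Theorem \ref{T1}, suppose that $\cS$ is a graph and that $[0,Le_n]$ is one of its edges. Write $x=(x',t)$ and $\rho=|x'|$. For small $\delta>0$, in the cone $0<\rho\le\delta t$, $t\le L/2$,
\begin{equation}\label{edge}
D^2u\sim\rho^{\frac n2}t^{\frac n2-1}dt^2+\rho^{\frac n2-2}t^{1-\frac n2}\Big(d\rho-\frac\rho t\,dt\Big)^2+\rho\,g_{\mathbb S^{n-2}} .
\end{equation}
Near $0$ and outside the cones around the edges issuing from $0$, we have $D^2u\sim D^2V$.
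\end{corollary}

For $t\sim1$ the metric \eqref{edge} is comparable to $D^2E$, and for $\rho\sim t$ it is comparable to $D^2V$. This is the predicted transition.

Our second theorem describes the free boundary $\partial K$. Let $q_0\in\partial K$, $\sigma=\partial v(q_0)$ and $k=\dim\sigma$. Write $x=(x',x'')$ and $q=(p,s)$ in $\R^{n-k}\times\R^k$. After a rigid motion and the subtraction of an affine function from $u$,
\begin{equation}\label{norm}
q_0=0,\qquad u\ge0,\qquad\{u=0\}=\sigma\subset\{x'=0\}.
\end{equation}
Near $0$ the obstacle has the ridge $\{s=0\}$. The trace of $K$ on it is given by the convex set $F=\{p:v(p,0)=0\}$.

\begin{thm}\label{T2}
Under the hypothesis of Theorem \ref{T1}, $F$ has non-empty interior in $\R^{n-k}$, and $\partial F$ is $C^{1,1}$ and uniformly convex near $0$. For $(p,s)$ near $0$ and not in the interior of $K$,
\[
|s|+|v(p,s)|\sim\dist(p,F)^{\frac{n+1-k}{n-2k}}.
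\]
\end{thm}

\begin{remark}
The exponent in Theorem \ref{T2} is the one found in \cite{JTX} for the equation $\det D^2\psi=\psi^k$ in dimension $n-k$. For $k=0$ we recover Savin's estimates.
\end{remark}

\begin{remark}
As in \cite{M}, asymptotics are understood up to multiplicative constants. We do not compute leading coefficients or discuss higher derivatives. We also do not treat singular polytopes along which $u$ is differentiable. There the natural model is Pogorelov's example, whose Hessian blows up more slowly.
\end{remark}

\begin{remark}
The approach comes from Han and Huang \cite{HH}, who studied a Monge-Amp\`ere free boundary touching a flat part of the fixed boundary. They control second derivatives after a hodograph transformation, with a loss that is only a power of the distance to the contact point. They then play this bound against a modulus of continuity, at a dividing scale which is again a power. In \eqref{obs} the ridges take the place of the flat boundary. The values of $v$ on them are unknown, and ridges of different codimensions meet. In Lemma \ref{C11} the same balance of scales, combined with a comparison argument, removes the loss completely. This makes an induction on the codimension possible. The use of the hodograph transformation for $C^{1,1}$ estimates goes back to Savin \cite{S}.
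\end{remark}

Section 2 collects background results. Section 3 reduces the problem to an equation on a polyhedral cone. Theorem \ref{T2} is proved in Section 4, and Theorem \ref{T1} in Section 5.

\section{Preliminaries}
For Alexandrov solutions and the comparison principle we refer to \cite{F}. By Caffarelli and Li \cite{CL}, a solution of \eqref{eq} is asymptotic at infinity to a quadratic polynomial with positive definite Hessian. So $v$ is finite, all sections of $u$ are bounded, and $K=\bigcup_i\partial u(P_i)$ is compact.

\begin{lemma}\label{structure}
\begin{itemize}
\item[(i)] For $q\in K$, the set $\partial v(q)$ is a polytope of dimension less than $n/2$ with vertices among the $P_i$. If $q\in K$ is close to $q_0\in K$, then $\partial v(q)\subset\partial v(q_0)$. Two faces that meet do so in a common face.
\item[(ii)] $Du:\R^n\setminus\cS\to\R^n\setminus K$ is a smooth diffeomorphism with inverse $Dv$, and $\dist(Du(x),\partial K)\to0$ as $x\to\cS$.
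\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\partial v(q)$ is where $u$ agrees with a supporting affine function, and it contains some $P_i$. If it is not a point, it has no extreme point near which $\det D^2u=1$, by \cite{C90}. Its dimension is less than $n/2$ by \cite{C93}. The second assertion holds because an index that attains the maximum in $\phi(q)$ also attains it in $\phi(q_0)$, when $q$ is close to $q_0$. Finally, on one singular polytope, the difference between $u$ and the supporting function of another is affine and non-negative. So their intersection is a face of both, and the same follows for their faces.

(ii) If $q\notin K$, then $\{u<q\cdot x-\phi(q)\}$ is a bounded section which contains $\partial v(q)$ and no $P_i$. In such a section $u$ is smooth with positive definite Hessian \cite{F}. Hence $\partial v(q)$ is a single point $x$ with $\partial u(x)=\{q\}$, and $x\notin\cS$. Conversely, subgradients at points outside $\cS$ do not lie in $K$. The last assertion follows from the closedness of the graph of $\partial u$.
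\end{proof}

We use Alexandrov's estimate in the following form. If $\varphi$ is convex on a bounded convex open set $S$ and vanishes on $\partial S$, then
\begin{equation}\label{alex}
|\min\varphi|^n\le C(n)\,|S|\,|\partial\varphi(S)|.
\end{equation}
We also need Pogorelov's estimate with a constant that depends neither on the domain nor on the size of the right-hand side.

\begin{lemma}\label{pog}
Let $D$ be bounded and open, and let $\varphi\in C^4(\overline D)$ satisfy $D^2\varphi>0$, $\varphi<0$ in $D$, and $\varphi=0$ on $\partial D$. Suppose that $f=\det D^2\varphi$ satisfies $D^2\log f\ge0$, and that $|\varphi|,|D\varphi|,|D\log f|\le L$. Then $|\varphi|\,|D^2\varphi|\le C(n,L)$.
\end{lemma}

\begin{proof}
Maximize $\log|\varphi|+\log\varphi_{\xi\xi}+\frac12|D\varphi|^2$ over $D$ and $|\xi|=1$. At the maximum we may take $\xi=e_1$ and $D^2\varphi$ diagonal. Then $\varphi_{11i}/\varphi_{11}=-\varphi_i/\varphi-\varphi_i\varphi_{ii}$. Applying $\varphi^{ij}\partial_{ij}$ and using the differentiated equation gives
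\[
0\ge\frac n\varphi-\sum_i\frac{\varphi_i^2}{\varphi^2\varphi_{ii}}+\sum_{i\ge2}\frac{\varphi_{11i}^2}{\varphi_{11}^2\varphi_{ii}}+\Delta\varphi-L^2
\ge\varphi_{11}-\frac{n+2L^2}{|\varphi|}-\frac{L^2}{\varphi^2\varphi_{11}}-L^2 .
\]
Thus $|\varphi|\varphi_{11}\le C$ at the maximum, and the lemma follows.
\end{proof}

The next lemma shows that it suffices to prove \eqref{main} for one adapted flag at each point.

\begin{lemma}\label{flags}
For $x\notin\cS$ near $\cS$, the right-hand sides of \eqref{main} given by two $M$-adapted flags are comparable, with constants depending only on $M$ and the faces.
\end{lemma}

\begin{proof}
Otherwise comparability fails for two fixed flags along a sequence $x\to\cS$. Pass to a subsequence along which any two of the quantities $1$ and $\dist(x,\tau)$, $\tau$ a face, are either comparable or have ratio tending to $0$ or $\infty$. We write $A\ll B$ if $A/B\to0$. Call $i$ a \emph{gap} of a flag if $d_i\ll d_{i-1}$.

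Let $\delta$ be one of these quantities, with $\dist(x,\cS)\lesssim\delta\ll1$. For intersecting polytopes one has $\dist(x,\tau\cap\tau')\lesssim\dist(x,\tau)+\dist(x,\tau')$ \cite{Ho}. So there is a smallest face $\sigma(\delta)$ at distance $\lesssim\delta$ from $x$. Each adapted flag has an index $i$ with $d_i\lesssim\delta\ll d_{i-1}$, and \eqref{adapt} forces $\sigma_i=\sigma(\delta)$. Taking $\delta=d_i$ at the gaps of either flag, we see that the two flags have the same gaps and the same faces at the gaps. The numbers $d_k$, and $d_{i-1},\varepsilon_i$ at the gaps, are determined up to constants by these faces.

Suppose $j$ is not a gap. If $i$ is the first gap after $j$, then $d_{j-1}\sim d_{i-1}$, $\varepsilon_j\sim\varepsilon_i$ and $\sigma_j\subset\sigma_i$. So the $j$-th term in \eqref{main} is dominated by the $i$-th. If there is no later gap, the $j$-th term is $\lesssim d_k|\zeta|^2$. Thus only the gaps contribute, and the two expressions are comparable, a contradiction.
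\end{proof}

\section{Local Structure of the Free Boundary}
In this section $u$ satisfies the hypothesis of Theorem \ref{T1}, and we use the normalization \eqref{norm} at a point of $\partial K$. We put $m=n-k$ and regard $\sigma$ as a subset of $\R^k$. Near $0$,
\[\phi(p,s)=\phi_\sigma(s):=\max_{\xi\in\sigma}s\cdot\xi .\]
At every point in the relative interior of $\sigma$ we have $\partial u=F\times\{0\}$. So $F$ is not a point.

For a unit vector $\nu\in\R^m$ and small $\mu>0$, the bounded set $\Sigma=\{u<\mu\nu\cdot x'\}$ contains no $P_i$. Since $u$ is affine on each singular polytope, $\Sigma\cap\cS=\emptyset$. Lemma \ref{pog}, applied to $u-\mu\nu\cdot x'+\epsilon$ with $\epsilon\to0$, gives
\begin{equation}\label{upper}
(\mu\nu\cdot x'-u)\,|D^2u|\le C\quad\text{in }\Sigma .
\end{equation}

\begin{lemma}\label{interior}
$F$ has non-empty interior. If $p_*$ is an interior point of $F$, then $v=\phi_\sigma$ in a neighborhood of $(p_*,0)$. In particular $0\in\partial F$.
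\end{lemma}

\begin{proof}
Suppose that $F$ lies in a hyperplane $\nu^\perp$. Fix $\xi$ in the relative interior of $\sigma$. As $t\to0^+$, the functions $u(tx',\xi)/t$ converge locally uniformly to the support function $h_F$, and $h_F(\nu)=0$. By \eqref{upper} their Hessians are uniformly bounded near $\nu$. So $h_F$ is differentiable at $\nu$. But $\partial h_F(\nu)=F$ is not a point, a contradiction.

Now let $u_*=u-p_*\cdot x'$. Then $u_*\ge c|x'|$ and $\{u_*=0\}=\sigma$. We claim that
\begin{equation}\label{lin}
u_*\ge c'\dist(\cdot,\sigma).
\end{equation}
This is clear if $k=0$. If $k\ge1$, we use Caffarelli's barrier as in \cite[Section 2.3]{MR}. For $A$ large and $\eta$ small, chosen suitably, $B=A|x'|^{2-2k/n}(1+\eta|x''|^2)$ is convex and satisfies $\det D^2B\ge1$ near $\sigma$. Since $k<n/2$, we have $B\le u_*/2$ on the closure of a small convex neighborhood $\mathcal N$ of $\sigma$. We may assume that all masses in $\mathcal N$ lie in $\sigma$. For small $c'$, the subsolution $B+c'\dist(\cdot,\sigma)$ lies below $u_*$ on $\partial\mathcal N$ and on $\sigma$. Hence the open subset of $\mathcal N$ where it exceeds $u_*$ contains no mass, and it is empty by the comparison principle. This gives \eqref{lin} in $\mathcal N$, and everywhere by convexity.

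Taking Legendre transforms, we get $v=\phi_\sigma$ in $B_{c'}(p_*,0)$. This ball lies in $K$, while $0\in\partial K$. So $0$ is not an interior point of $F$.
\end{proof}

We next write the graph of $v$ as a graph in a direction transversal to $\partial F$. The resulting functions belong to the following class.

Let $0\le k<n/2$ and $l=n-1-k$. Let $\cC\subset\R^{k+1}$ be a closed polyhedral cone containing no line, and let $e$ be a unit vector in its interior. For $Z=(y,a)\in\R^l\times\R^{k+1}$ put
\[
Q_r=\{|y|<r,\ |a|<r,\ a\in\cC\},\qquad Q_r^\circ=Q_r\cap\{a\in\operatorname{int}\cC\}.
\]
We call $Q_r\setminus Q_r^\circ$ the \emph{wall}. A convex function $G\in C(Q_r)\cap C^\infty(Q_r^\circ)$ is a \emph{solution} in $Q_r$ if, for a constant $\Lambda>0$,
\begin{equation}\label{G}
w:=-\partial_eG>0,\qquad\det D^2G=\Lambda w^{n+2}\ \text{ in }Q_r^\circ,\qquad w\to\infty\ \text{ at each point of the wall}.
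\end{equation}
We write $G\in\cA(\cC,M)$ if $G$ is a solution in $Q_1$ and
\[|G|\le M,\qquad D^2G\ge M^{-1}I,\qquad M^{-1}\le\Lambda\le M.\]

Returning to $v$, rotate $\R^m$ so that $-\delta_*e_m$ is an interior point of $F$ for some $\delta_*>0$, and write $p=(y,p_m)$. Identify $a=(z,s)\in\R\times\R^k$ with the affine function $a(\xi)=z-s\cdot\xi$. Let
\[\cC=\{a:a\ge0\text{ on }\sigma\}=\{z\ge\phi_\sigma(s)\},\qquad e=(1,0).\]
For small $(y,a)$ with $a\in\cC$, define
\[G(y,a)=-\max\{p_m:v(y,p_m,s)\le z\}.\]

\begin{proposition}\label{chart}
We have $G(r\,\cdot)\in\cA(\cC,M)$ for some $r,M>0$. Every $q=(y,p_m,s)\notin K$ near $0$ satisfies $p_m=-G(Z)$, where $Z=(y,(v(q),s))\in Q_r^\circ$. With $x=Dv(q)$, we have $x_m>0$ and
\begin{equation}\label{first}
D_yG=\frac{(x_1,\dots,x_{m-1})}{x_m},\qquad-\partial_\omega G=\frac{\omega(x'')}{x_m}\quad(\omega\in\R^{k+1}).
\end{equation}
If $\zeta=(\dot y,\dot p_m,\dot s)$ and $\dot Z=(\dot y,(x\cdot\zeta,\dot s))$, then
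\begin{equation}\label{second}
D^2v(\zeta,\zeta)=x_m\,D^2G(\dot Z,\dot Z).
\end{equation}
Moreover, $D^2v\gtrsim x_mI$ and $\dist(x,\cS)\gtrsim x_m$.
\end{proposition}

\begin{proof}
By Lemma \ref{interior}, $v(y,-\delta_*,s)=\phi_\sigma(s)\le z$ for small $(y,s)$. So $G$ is finite. It is convex and lower semicontinuous because the epigraph of $v$ is closed and convex. A convex function on a locally polyhedral set is upper semicontinuous \cite[Theorem 10.2]{R}, so $G$ is continuous. Also $G(0)=0$, since $0\in\partial F$.

If $a\in\operatorname{int}\cC$, the point $q=(y,-G,s)$ has $v(q)=z>\phi(q)$. So $v$ is smooth near $q$. Comparing with the point $(y,-\delta_*,s)$ gives $x_m=v_m(q)>0$. The same comparison shows that every $q\notin K$ near $0$ arises in this way. Differentiating $v(y,-G,s)=z$ gives \eqref{first} and \eqref{second}. The map $\zeta\mapsto\dot Z$ has determinant $\pm x_m$, and $w=1/x_m$. Hence $\det D^2G=w^{n+2}$.

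As $Z$ tends to the wall, $q$ tends to a point of $K$ near $0$. By Lemma \ref{structure}(i), all limit points of $x$ then lie in $\sigma$. So $x_m\to0$ and $w\to\infty$.

Fix $\mu$ as in \eqref{upper}, with $\nu=e_m$. By \eqref{first}, convexity and the continuity of $G$,
\[
\frac{u(x)}{x_m}=\frac{q\cdot x-z}{x_m}=Z\cdot DG(Z)-G(Z)\le G(2Z)-2G(Z)\le\frac\mu2
\]
for small $Z$. So $\mu x_m-u(x)\ge\mu x_m/2$. Since $\Sigma\cap\cS=\emptyset$ and $u$ is locally Lipschitz, $\dist(x,\cS)\gtrsim x_m$. By \eqref{upper}, $D^2v\gtrsim x_mI$. Finally $|\dot Z|\lesssim|\zeta|$, so \eqref{second} gives $D^2G\gtrsim I$.
\end{proof}

\section{Estimates near a Ridge}
In this section $G$ is an arbitrary member of $\cA(\cC,M)$. Constants depend only on $n,\cC,e$ and $M$. Put
\[
\gamma=\frac{n-2k}{n+1-k}\in(0,1),\qquad\Gamma(y,a)=G(y,0)-G(y,a).
\]

\begin{proposition}\label{growth}
We have $G(y+h,a)+G(y-h,a)-2G(y,a)\le C|h|^2$ in $Q_{5/8}$ for $|h|\le1/16$. Moreover, $\Gamma(y,a)\sim|a|^\gamma$ for $|y|<1/2$ and all small $a\in\cC$.
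\end{proposition}

We first record that in $Q^\circ_{7/8}$,
\begin{equation}\label{basic}
|D_yG|\le C,\qquad\partial_\omega G\le C|\omega|\ \ (\omega\in\cC),\qquad w\ge c,\qquad|D_aG|\le Cw,\qquad|D^2G|\le Cw^{n+2}.
\end{equation}
The first two bounds follow from convexity and $|G|\le M$. The third follows from $w>0$ and $G_{ee}\ge1/M$. For the fourth, apply the second to $\omega=e\pm c\nu$ with $|\nu|=1$. The last follows from the equation and $D^2G\ge I/M$.

\subsection{A H\"older Estimate}
Fix $Z_0\in Q_{3/4}$, and let $Z_\delta=Z_0+\delta e$. For $0<\delta\le1/32$ and a small constant $\mu_0$, set
\[\mu(\delta)=\min\{G(Z_\delta)-G(Z_{2\delta}),\ \mu_0\}.\]
Since $|G|\le M$, we have $\mu(\delta)\sim G(Z_\delta)-G(Z_{2\delta})$. Let $S_\delta$ be the set of slopes $\Xi=(\Xi_y,\Xi_a)$ of affine functions $\ell\le G$ on $Q_1$ with $\ell(Z_\delta)>G(Z_\delta)-\mu(\delta)/2$. Call $\delta$ \emph{good} if $\mu(\delta/2)\le\mu(\delta)$.

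\begin{lemma}\label{volume}
If $\delta$ is good and $\mu=\mu(\delta)$, then $|\Xi_y|\le C$ and $|\Xi_a|\le C\mu/\delta$ on $S_\delta$, and
\begin{equation}\label{vol}
\mu^n\le C|S_\delta|^2(\delta/\mu)^{n+2}.
\end{equation}
If $\mu(\delta)\le A\delta^\theta$ for all good $\delta\le\delta_1$, where $\theta>0$, then $G(Z_0)-G(Z_\delta)\le C(\theta)A\delta^\theta$ for all $\delta\le\delta_1$.
\end{lemma}

\begin{proof}
Let $G^*(\Xi)=\sup_{Q_1}(\Xi\cdot Z-G)$. Then $S_\delta=\{\varphi<0\}$, where
\[\varphi=G^*-\Xi\cdot Z_\delta+G(Z_\delta)-\mu/2,\qquad\min\varphi=-\mu/2.\]
Let $\Xi\in S_\delta$. By uniform convexity, the supremum defining $G^*(\Xi)$ is attained at a point $Z$ with $|Z-Z_\delta|\le C\sqrt{\mu_0}$. So $Z\in Q_{7/8}$. It is not on the wall, because $w\to\infty$ there. Hence $\Xi=DG(Z)$ and $\det D^2\varphi(\Xi)=\Lambda^{-1}w(Z)^{-n-2}$.

Evaluating $\ell\le G$ at $Z_{2\delta}$ gives $w(Z)\ge\mu/(2\delta)$. Evaluating it at $Z_{\delta/2}$, and using that $\delta$ is good, gives $w(Z)\le C\mu/\delta$. The bounds on $S_\delta$ now follow from \eqref{basic}, and \eqref{vol} follows from \eqref{alex}.

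By continuity, $\mu(\delta)\to0$ as $\delta\to0$. So, given $\delta$, some $\delta'\in\{\delta,\delta/2,\dots\}$ maximizes $\mu$ on this sequence. It is good, whence $\mu(\delta)\le\mu(\delta')\le A\delta^\theta$. Summing over dyadic scales proves the last assertion.
\end{proof}

In particular $|S_\delta|\le C(\mu/\delta)^{k+1}$ for good $\delta$, so \eqref{vol} gives $\mu^{2n-2k}\le C\delta^{n-2k}$. Therefore
\begin{equation}\label{holder}
G(Z_0)-G(Z_0+\delta e)\le C\delta^{\gamma_0},\qquad\gamma_0=\frac{n-2k}{2n-2k}>0 .
\end{equation}

\subsection{The Tangential $C^{1,1}$ Estimate}
The last bound in \eqref{basic} degenerates like a power of $w$. We combine it with \eqref{holder} to prove the first part of Proposition \ref{growth}.

\begin{lemma}\label{C11}
For $h\in\R^l$ with $|h|\le1/16$, let $\bar G(y,a)=\frac12\big(G(y+h,a)+G(y-h,a)\big)$ and $H=\bar G-G\ge0$. Then $H\le C|h|^2$ in $Q_{5/8}$.
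\end{lemma}

\begin{proof}
\textit{Step 1. A polynomial bound.} Let $W\ge1$, and suppose that $w(Z)\le W$ at some $Z\in Q^\circ_{3/4}$. We claim that
\begin{equation}\label{poly}
H(Z)\le CW^{n+2}|h|^2 .
\end{equation}
By \eqref{basic}, $|D_yw|\le Cw^{n+2}$. If $|h|\le cW^{-n-1}$, it follows that $w\le2W$ on the segment $Z+[-1,1](h,0)$, and \eqref{poly} follows from \eqref{basic}. Otherwise $H\le C|h|\le CW^{n+1}|h|^2$.

\textit{Step 2. Comparison.} Let $\bar w=-\partial_e\bar G$. Since $\det^{1/n}$ is concave and $w\mapsto w^{(n+2)/n}$ is convex,
\[\det D^2\bar G\ge\Lambda\bar w^{n+2}.\]
Put
\[\rho(Z)=\tfrac34-\max(|y|,|a|),\qquad\beta=\frac{2(n+2)}{\gamma_0},\qquad A=\sup_{Q_{3/4}}\rho^\beta H.\]
We may assume $A>0$. Fix $Z_0\in Q_{3/4}$, and write $\rho=\rho(Z_0)$ and $D=Q_1\cap\overline{B_{\rho/2}(Z_0)}$. Let $\ell$ be the tangent plane of $G$ at $Z_0+\delta e$, where $\delta\le\min(\rho/4,1/32)$ is chosen below. By convexity, \eqref{holder} and uniform convexity,
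\[
0<w_\ell:=-\partial_e\ell\le\frac{2M}\delta,\qquad(G-\ell)(Z_0)\le C\delta^{\gamma_0},\qquad G-\ell\ge c\rho^2\ \text{ on }D\cap\partial B_{\rho/2}(Z_0).
\]
For $\lambda=c^{-1}\rho^{-2}(\rho/2)^{-\beta}A$ and small $\epsilon>0$, consider on $D$ the function
\[
\Phi(Z)=\bar G(Z+\epsilon e)-G(Z)-\lambda(G-\ell)(Z)\le H(Z)-\lambda(G-\ell)(Z).
\]
It is non-positive on $D\cap\partial B_{\rho/2}(Z_0)$. A positive maximum cannot lie on the wall, since there the derivative of $\Phi$ in the direction $e$ is $+\infty$. At an interior maximum $Z_1$ we have, with $\bar G$ and $\bar w$ evaluated at $Z_1+\epsilon e$,
\[\bar w=(1+\lambda)w-\lambda w_\ell,\qquad D^2\bar G\le(1+\lambda)D^2G .\]
Taking determinants,
\[
(1+\lambda)w-\lambda w_\ell\le(1+\lambda)^{\frac n{n+2}}w\le\Big(1+\frac{n\lambda}{n+2}\Big)w .
\]
Thus $w(Z_1)\le\frac{n+2}2w_\ell\le C/\delta$. By \eqref{poly}, $\Phi(Z_1)\le H(Z_1)\le C\delta^{-n-2}|h|^2$. In all cases, letting $\epsilon\to0$, we obtain
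\[
H(Z_0)\le CA\rho^{-\beta-2}\delta^{\gamma_0}+C\delta^{-n-2}|h|^2 .
\]

\textit{Step 3. Choice of the scale.} Take $\delta=c_1\rho^{2/\gamma_0}$ with $c_1$ small. Then $\rho^\beta H(Z_0)\le A/2+C|h|^2$. As $Z_0$ is arbitrary and $A$ is finite, $A\le C|h|^2$.
\end{proof}

\subsection{The Sharp Order of Contact}
\begin{proof}[Proof of Proposition \ref{growth}]
It remains to estimate $\Gamma$. Fix $|y|<1/2$ and write $\Gamma(a)=\Gamma(y,a)$. By \eqref{basic},
\begin{equation}\label{mono}
\Gamma(a+\omega)\ge\Gamma(a)-C|\omega|\quad\text{for small }a,\omega\in\cC .
\end{equation}

\textit{Step 1. Upper bound.} Let $Z_0\in Q_{1/2}$. By Lemma \ref{C11}, every $\Xi\in S_\delta$ satisfies $|\Xi_y-D_yG(Z_\delta)|\le C\sqrt\mu$. So $|S_\delta|\le C\mu^{l/2}(\mu/\delta)^{k+1}$ for good $\delta$. Now \eqref{vol} gives $\mu^{n+1-k}\le C\delta^{n-2k}$, that is, $\mu\le C\delta^\gamma$. By Lemma \ref{volume}, $\Gamma(\delta e)\le C\delta^\gamma$. Since $C|a|e-a\in\cC$, \eqref{mono} yields $|\Gamma(a)|\le C|a|^\gamma$.

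\textit{Step 2. Lower bound along $e$.} The Schur complement of $D_a^2G$ in $D^2G$ is at least $I/M$. Hence $\det D_a^2G\le Cw^{n+2}$. Fix a closed ball $B\subset\R^{k+1}$ such that $X\cdot a\ge c|a|$ for all $X\in B$ and $a\in\cC$.

Let $t$ be small and $X\in t^{\gamma-1}B$. By Step 1, the convex function $X\cdot a-\Gamma(a)$ attains its minimum, which is non-positive, at a point with $|a|\le Ct$. This point is not on the wall. So there $-D_aG=X$ and $w\le Ct^{\gamma-1}$. By the change of variables formula, these minimum points fill a set of measure at least
\[c\,t^{(\gamma-1)(k+1)}\,t^{-(\gamma-1)(n+2)}=c\,t^{k+1}.\]
One of them therefore has $|a|\ge ct$, and at this point $\Gamma(a)\ge X\cdot a\ge ct^\gamma$. By \eqref{mono}, $\Gamma(Cte)\ge ct^\gamma-Ct$. Hence $\Gamma(te)\ge ct^\gamma$ for all small $t$.

\textit{Step 3. Lower bound up to the wall.} Let $a\in\cC$ with $|a|=t$ small. Take $Z_0=(y,a)$ and $\delta\le t$. Both points $Z_\delta\pm(0,a)$ lie in $Q_1$. Evaluating $\ell\le G$ there and using Step 1, we get $|\Xi_a\cdot a|\le Ct^\gamma$ on $S_\delta$. So for good $\delta$,
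\[|S_\delta|\le C\mu^{l/2}\,t^{\gamma-1}(\mu/\delta)^k .\]
Now \eqref{vol} gives $\mu^{n+3-k}\le Ct^{2\gamma-2}\delta^{n+2-2k}$, that is,
\[
\mu\le Ct^\gamma(\delta/t)^{\gamma'},\qquad\gamma'=\frac{n+2-2k}{n+3-k}>\gamma .
\]
For $0<\theta<1$, Lemma \ref{volume}, \eqref{mono} and Step 2 yield
\[
\Gamma(a)\ge\Gamma(a+\theta te)-C\theta^{\gamma'}t^\gamma\ge\big(c\theta^\gamma-C\theta^{\gamma'}\big)t^\gamma-Ct .
\]
Fixing $\theta$ small, we get $\Gamma(a)\ge ct^\gamma$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $G$ be as in Proposition \ref{chart}. Near $0$ we have $F=\{p_m\le-G(y,0)\}$. The function $G(\cdot,0)$ is uniformly convex, and it is $C^{1,1}$ by Proposition \ref{growth}. If $q=(p,s)$ is near $0$ and not interior to $K$, then by Proposition \ref{chart} and continuity, $p_m=-G(y,a)$ with $a=(v(q),s)$. Hence $\dist(p,F)\sim\Gamma(y,a)\sim|a|^\gamma$.
\end{proof}

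\section{Asymptotic Behavior of the Metric}
Let $\cC=\cC_0\supset\cC_1\supset\dots\supset\cC_k$ be faces of $\cC$ with $\dim\cC_i=k+1-i$. Fix $\omega_i$ in the relative interior of $\cC_i$, with $\omega_0=e$. These vectors form a basis of $\R^{k+1}$. For $a=\sum b_i\omega_i$ with $b_0>0$ and $b_i\ge0$, put
\[
\alpha_i=b_0+\dots+b_i,\qquad\alpha_{k+1}=1,\qquad\Theta_i=\prod_{j=i}^k\Big(\frac{\alpha_{j+1}}{\alpha_j}\Big)^{\frac{j+1}{n+1-j}} .
\]
Each $\Theta_i$ is homogeneous of degree $\gamma-1$ in $a$. For small $a$ we have $\Theta_0\ge\dots\ge\Theta_k\ge1$.

\begin{proposition}\label{hess}
Let $G\in\cA(\cC,M)$. At all points $(y,a)\in Q_{r_0}$ with $a$ as above,
\begin{align}
-\partial_\omega G&\sim\sum_{i=0}^k|c_i|\Theta_i\qquad\text{for every }\omega=\sum c_i\omega_i\in\cC,\label{h1}\\
D^2G&\sim|dy|^2+\sum_{i=0}^k\frac{\Theta_i}{\alpha_i}\,db_i^2 .\label{h2}
\end{align}
The radius $r_0$ and the constants depend only on $n,M,\cC$ and the $\omega_i$.
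\end{proposition}

The proof is an induction on $k$. It rests on the fact that our hypotheses survive a blow-up at the ridge. For $|y_0|<1/4$ and small $t>0$, let
\begin{equation}\label{scale}
\hat G(y,a)=t^{-\gamma}\Big(G(y_0+t^{\gamma/2}y,ta)-G(y_0,0)-t^{\gamma/2}D_yG(y_0,0)\cdot y\Big).
\end{equation}
Since $(k+1)(2-\gamma)=(n+2)(1-\gamma)$, this is a solution of \eqref{G} with the same $\Lambda$.

\begin{lemma}\label{blow}
If $t\le t_0$, then in $Q_2^\circ$ we have $|\hat G|\le C$, $D^2\hat G\ge cI$, and $-\partial_\omega\hat G\ge c|\omega|$ for all $\omega\in\cC$. The constants and $t_0$ depend only on $n,\cC,e$ and $M$.
\end{lemma}

\begin{proof}
By Proposition \ref{growth},
\begin{equation}\label{two}
c|y|^2-C|a|^\gamma\le\hat G(y,a)\le C|y|^2-c|a|^\gamma\quad\text{in }Q_R .
\end{equation}
Here $R$ is as large as we wish if $t_0$ is small, and the constants do not depend on $R$.

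Let $\chi=\mu+\hat G-Z\cdot D\hat G$, where $\mu$ is a constant. By convexity, $\mu+2\hat G(Z)-\hat G(2Z)\le\chi(Z)\le\mu$. So we can fix $\mu$ such that $\chi\ge1$ in $Q_2^\circ$.

Suppose $\chi(Z)>0$ at some $Z\in Q_R^\circ$. The tangent plane at $Z$ gives $\hat G(\theta Z)\ge\theta\hat G(Z)-\mu$ for $0<\theta<1$. Insert \eqref{two} and take $\theta$ to be a small constant. Since $\gamma<1$, we obtain $|y|^2+|a|^\gamma\le C$. Thus $\{\chi>0\}\subset Q_{R_1}$, with $R_1$ independent of $R$.

For $Z\in Q^\circ_{R_1}$ and a unit vector $\omega\in\cC$, convexity and \eqref{two} give
\[-\partial_\omega\hat G(Z)\ge T^{-1}\big(\hat G(Z)-\hat G(Z+T\omega)\big)\ge c,\]
provided $T$ is a large constant and $R>R_1+T$. In particular $\hat w=-\partial_e\hat G\ge c$ in $Q^\circ_{R_1}$.

For $\epsilon\in(0,1)$, the set $\{\chi>\epsilon\hat w\}$ has compact closure in $Q_R^\circ$, because $\hat w\le\mu/\epsilon$ on it. On its image under $D\hat G$, regard $\varphi=\epsilon\hat w-\chi$ as a function of $\Xi=D\hat G(Z)$. Then
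\[
D\varphi=Z-\epsilon e,\qquad D^2\varphi=(D^2\hat G)^{-1},\qquad\det D^2\varphi=\Lambda^{-1}(-\Xi\cdot e)^{-n-2}.
\]
Lemma \ref{pog} applies with a constant $L$ independent of $\epsilon$. Letting $\epsilon\to0$, we get $(D^2\hat G)^{-1}\le C/\chi\le C$ in $Q_2^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hess}]
Keep $n$ fixed, and assume the proposition for all cones of smaller dimension. Nothing is assumed when $k=0$. The estimates \eqref{h1} and \eqref{h2} are invariant under \eqref{scale}. Taking $t=|a|$, it therefore suffices to prove them for $\hat G$ at points $(0,a)$ with $|a|=1$. By compactness, it is enough to do this near each unit vector $a^*=\sum b_i^*\omega_i$ with $b_i^*\ge0$. The neighborhood and the constants must not depend on $\hat G$.

Suppose first that $b_0^*>0$. Then $a^*$ is interior to $\cC$, and $\alpha_i\sim\Theta_i\sim1$ near $a^*$. By convexity $|D\hat G|\le C$ near $(0,a^*)$. Both estimates follow from Lemma \ref{blow} and the equation.

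Otherwise, let $b^*_{j+1}$ be the first non-zero coefficient, so that $0\le j<k$. Then $a^*$ lies in the relative interior of $\cC_{j+1}$. Near $a^*$, the cone $\cC$ coincides with $Y+\cC'$. Here $Y=\operatorname{span}(\omega_{j+1},\dots,\omega_k)$, and $\cC'$ is the projection of $\cC$ along $Y$ to $\operatorname{span}(\omega_0,\dots,\omega_j)$. The cone $\cC'$ contains no line. The projections of $\cC_0,\dots,\cC_j$ are faces of $\cC'$, and they contain $\omega_0,\dots,\omega_j$ in their relative interiors.

We now count the directions of $Y$ among the variables $y$. By Lemma \ref{blow}, after a translation to $(0,a^*)$, a fixed linear change of variables and a fixed dilation, $\hat G$ belongs to $\cA(\cC',M')$ with a controlled $M'$. Near $a^*$ we have $\alpha_i\sim\Theta_i\sim1$ for $i>j$. For $i\le j$, the numbers $\alpha_i,\Theta_i$ are comparable to those associated with $\cC'$. So the induction hypothesis gives \eqref{h2}.

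The derivatives of $\hat G$ along $Y$ are bounded, by \eqref{basic}. Hence the induction hypothesis also gives, for $\omega\in\cC$,
\[
c\sum_{i\le j}|c_i|\Theta_i-C|\omega|\le-\partial_\omega\hat G\le C\sum_{i\le j}|c_i|\Theta_i+C|\omega| .
\]
Together with $-\partial_\omega\hat G\ge c|\omega|$ and $\Theta_i\gtrsim1$, this proves \eqref{h1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{structure}(ii) and the compactness of $\partial K$, we may assume that $q=Du(x)$ is close to a given point of $\partial K$, normalized by \eqref{norm}. Let $G$ and $Z=(y,a)$ be as in Proposition \ref{chart}. By Lemma \ref{flags}, it suffices to find one flag, adapted to $x$ with a uniform constant, for which \eqref{main} holds.

\textit{Step 1. The flag.} For each proper face $\tau$ of $\sigma$, fix $\omega_\tau\in\cC$ whose zero set in $\sigma$ is $\tau$, and let $\omega_\emptyset=e$. These vectors lie in the relative interiors of the non-zero faces of $\cC$, one in each. Subtract from $a$ the largest multiple of $e$ that keeps it in $\cC$, and repeat this in the face reached. We obtain a flag $\sigma_0\subset\dots\subset\sigma_k=\sigma$ with
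\[a=\sum_{i=0}^kb_i\omega_i,\qquad\omega_i=\omega_{\sigma_{i-1}},\qquad\sigma_{-1}=\emptyset,\qquad b_0>0,\quad b_i\ge0 .\]
There are finitely many flags, so Proposition \ref{hess} applies with uniform constants.

\textit{Step 2. The distances.} By \eqref{first} and \eqref{h1}, $\omega(x'')\ge0$ for all $\omega\in\cC$. Hence $x''\in\sigma$. Since $|D_yG|\le C$, we get $d_k=|x'|\sim x_m$. Writing $x''$ as a convex combination of vertices shows that $\omega_\tau(x'')\sim\dist(x'',\tau)$. So \eqref{first} and \eqref{h1} give
\begin{equation}\label{dist}
d_{i-1}\sim x_m\Theta_i\qquad(0\le i\le k+1),\qquad\text{where }\Theta_{k+1}=1 .
\end{equation}
Consequently $d_j/d_{j-1}\sim(\alpha_j/\alpha_{j+1})^{(j+1)/(n+1-j)}$, and therefore $\varepsilon_i\sim\alpha_i$.

Let $\tau$ be a facet of $\sigma_i$, where $i\ge1$. The function $\omega_\tau$ does not vanish identically on $\sigma_i$, whereas $\omega_{i+1},\dots,\omega_k$ do. So one of its coefficients $c_0,\dots,c_i$ is non-zero. By \eqref{h1},
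\[\dist(x,\tau)\gtrsim\omega_\tau(x'')\gtrsim x_m\Theta_i\sim d_{i-1}.\]
Also $\dist(x,\cS)\gtrsim x_m\sim d_k$, by Proposition \ref{chart}. Thus the flag is adapted to $x$.

\textit{Step 3. The Hessian.} Given $\zeta$, write $\dot Z=(\dot y,\dot a)$ as in \eqref{second}, and $\dot a=\sum\dot b_i\omega_i$. By \eqref{second}, \eqref{h2} and \eqref{dist},
\[
D^2v(\zeta,\zeta)\sim d_k|\dot y|^2+\sum_{i=0}^k\frac{d_{i-1}}{\varepsilon_i}\,\dot b_i^2 .
\]
We may replace $|\dot y|^2$ by $|\zeta|^2$, because $D^2v\gtrsim x_mI$. As an affine function on $\sigma$, $\dot a(\xi)=(x-\xi)\cdot\zeta$. The restrictions of $\omega_0,\dots,\omega_i$ form a basis of the affine functions on $\sigma_i$, and the other $\omega_j$ vanish there. Hence
\[\max_{\xi\in\sigma_i}|(x-\xi)\cdot\zeta|^2\sim\dot b_0^2+\dots+\dot b_i^2 .\]
The weights $d_{i-1}/\varepsilon_i\sim x_m\Theta_i/\alpha_i$ are non-increasing in $i$, up to constants. Since $D^2v(q)=(D^2u(x))^{-1}$, this proves \eqref{main}.
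\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Outside the cones, the flag consisting of $\{0\}$ alone is adapted to $x$. Then \eqref{main} reads $\zeta\cdot(D^2u)^{-1}\zeta\sim|x||\zeta|^2+|x|^{-n-1}(x\cdot\zeta)^2$, which means $D^2u\sim D^2V$.

Inside the cone, the flag $\{0\}\subset[0,Le_n]$ is adapted, with
\[\varepsilon_1\sim(\rho/t)^{n/2},\qquad\varepsilon_0\sim t^{n+1}\varepsilon_1 .\]
Let $\zeta_\theta$ be the component of $\zeta$ orthogonal to $x'$ and $e_n$. Use $t\zeta_n=x\cdot\zeta-x'\cdot\zeta'$ and $\varepsilon_0\lesssim t\varepsilon_1\lesssim\rho$. The right-hand side of \eqref{main} is then comparable to
\[
\frac{(x\cdot\zeta)^2}{\varepsilon_0}+\frac{(x'\cdot\zeta')^2}{t\varepsilon_1}+\rho|\zeta_\theta|^2 .
\]
The vectors $x$ and $(x',0)$ are dual to the forms $d\log t$ and $d\log(\rho/t)$. Inverting, we get
\[D^2u\sim\varepsilon_0(d\log t)^2+t\varepsilon_1\big(d\log(\rho/t)\big)^2+\rho\,g_{\mathbb S^{n-2}},\]
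which is \eqref{edge}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{C90} L. A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, Ann. of Math. 131 (1990).
\bibitem{C93} L. A. Caffarelli, A note on the degeneracy of convex solutions to Monge-Amp\`ere equation, Comm. Partial Differential Equations 18 (1993).
\bibitem{CL} L. A. Caffarelli and Y. Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov, Comm. Pure Appl. Math. 56 (2003).
\bibitem{CY} L. A. Caffarelli and Y. Yuan, Singular solutions to Monge-Amp\`ere equation, Anal. Theory Appl. 38 (2022).
\bibitem{F} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.
\bibitem{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, A classification of isolated singularities of elliptic Monge-Amp\`ere equations in dimension two, Comm. Pure Appl. Math. 68 (2015).
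\bibitem{HH} H. Han and G. Huang, Regularity of free boundary for Monge-Amp\`ere obstacle problem up to the boundary, arXiv:2610.08351.
\bibitem{Ho} A. J. Hoffman, On approximate solutions of systems of linear inequalities, J. Res. Nat. Bur. Standards 49 (1952).
\bibitem{HTW} G. Huang, L. Tang and X.-J. Wang, Regularity of free boundary for the Monge-Amp\`ere obstacle problem, Duke Math. J. 173 (2024).
\bibitem{JTX} T. Jin, X. Tu and J. Xiong, Regularity and classification of the free boundary for a Monge-Amp\`ere obstacle problem, arXiv:2504.21253.
\bibitem{JX} T. Jin and J. Xiong, Solutions of some Monge-Amp\`ere equations with isolated and line singularities, Adv. Math. 289 (2016).
\bibitem{M} C. Mooney, Solutions to the Monge-Amp\`ere equation with polyhedral and Y-shaped singularities, J. Geom. Anal. 31 (2021); arXiv:2004.06696.
\bibitem{MR} C. Mooney and A. Rakshit, Singular structures in solutions to the Monge-Amp\`ere equation with point masses, Math. Eng. 5 (2023); arXiv:2204.11365.
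\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{S} O. Savin, The obstacle problem for Monge Ampere equation, Calc. Var. Partial Differential Equations 22 (2005).
\end{thebibliography}
\end{document}
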